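# Linear growth and sharp mean delay on the Poisson space–time SINR graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baccelli, Błaszczyszyn and Mirsadeghi showed that the expected delay on the Poisson space–time SINR graph is superlinear in the distance. They obtained a finite time constant after adding a grid of nodes. We show that the grid is unnecessary. For any noise, and any unbounded fading of finite mean, the delay has a finite deterministic time constant. We identify the fading moment exponent, $5/\beta$, above which this constant is positive, and prove a shape theorem. We also determine the logarithm of the expected delay at distance $r$ up to $o(r^2)$.

## 1. Model and results

### 1.1 The model

Let $\Pi$ be a Poisson process of intensity $\lambda>0$ in $\mathbb R^2$. The set of nodes $\Phi$ is either $\Pi$ (the *Poisson case*) or $\Pi\cup s\mathbb Z^2$ (the *grid case*). Fix $\beta>2$, $T>0$ and $0<p<1$.

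Given $\Phi$, take independent variables $e_x(n)$, $F_{xy}(n)$, $W_y(n)$ for $x,y\in\Phi$ and $n\in\mathbb Z$. The $e_x(n)$ are Bernoulli($p$), and the others are copies of $F\ge0$ and $W\ge0$. Throughout, **the noise $W$ has an arbitrary law, and the fading $F$ has finite mean and unbounded support.** *Rayleigh fading* means that $F$ is exponential with mean 1.

The link $x\to y$ is *open* in slot $n$ if $e_x(n)=1$, $e_y(n)=0$ and
$$F_{xy}(n)|x-y|^{-\beta}\ge T\Big(W_y(n)+\sum_{u\in\Phi\setminus\{x,y\}}e_u(n)F_{uy}(n)|u-y|^{-\beta}\Big).\tag{1}$$
This is the model of [1], with its constants $A$ and $\mu$ absorbed into $W$.

In each slot, a *path* either stays at its node or follows an open link. Its *duration* is its number of slots, and its *displacement* is the distance between its ends. Let $D(x,y;n)$ be the least duration of a path from $x$ to $y$ starting at time $n$. Put
$$D(x,y)=D(x,y;0),\qquad m(x,y)=\mathbf E[D(x,y)\mid\Phi],\qquad q(x,y)=\mathbf P(x\to y\text{ is open in slot }0\mid\Phi).$$

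A *route* is a finite sequence of nodes $x_0,\dots,x_k$ chosen from $\Phi$ alone. A single copy of the packet waits at each node until the link to the next one opens, so this way of routing is non-anticipating. Given $\Phi$, the hop times are independent and geometric. Their total mean $\sum_i1/q(x_{i-1},x_i)$ is the *cost* of the route. Let $\rho(x,y)$ be the infimum of the costs of routes from $x$ to $y$. Then $m\le\rho$.

Concatenating paths gives
$$D(x,z;n)\le D(x,y;n)+D\big(y,z;n+D(x,y;n)\big).\tag{2}$$
Given $\Phi$, the slots are i.i.d. Hence the last term is conditionally independent of $D(x,y;n)$ and has the conditional law of $D(y,z)$. So $m$, like $\rho$, satisfies the triangle inequality.

We write $X(x)$ for a node nearest to $x$, and $B(x,r)$ for a closed disc. The constants $c,C>0$ may change from line to line.

### 1.2 Previous results

For Rayleigh fading, Baccelli, Błaszczyszyn and Mirsadeghi [1] proved the following.

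* In the Poisson case with $W\ge w>0$, the expected delay between two given nodes at distance $r$ is superlinear. Their proofs give a lower bound of order $r^\beta$ and, for constant noise, an upper bound $e^{O(r^\beta)}$.
* In the grid case, with the grid randomly shifted, $\kappa_{\mathbf d}=\lim_{t\to\infty} m(X(0),X(t\mathbf d))/t$ exists and is finite for every unit vector $\mathbf d$. It is deterministic outside a countable set of directions. If $W$ is a positive constant, then $\mathbf E\kappa_{\mathbf d}>0$.

They left open whether $\kappa_{\mathbf d}$ is infinite without the grid. They also asked whether non-anticipating routing can have a finite time constant with the grid, and what the exact asymptotics of the optimal and non-anticipating delays are in the Poisson case.

The later results I know of change the model. Iyer and Vaze [2] obtain positive velocity without a grid by adapting powers and access probabilities to $\Phi$, under a restriction on the threshold. Ganti and Haenggi [3] obtain linear mean delay on the giant component of a bounded-range protocol model. They also report an earlier linear result of Baccelli and coauthors for an SINR model with small $p$. Kong and Yeh [4] treat bounded-range on–off links.

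### 1.3 New results

**Theorem 1.** In both cases there are deterministic, finite seminorms $\kappa\le\kappa^*$ on $\mathbb R^2$ with the following properties. In the Poisson case they are multiples of the Euclidean norm.

**(a)** As $|x|\to\infty$, the three quantities
$$\frac{D(X(0),X(x))-\kappa(x)}{|x|},\qquad\frac{m(X(0),X(x))-\kappa(x)}{|x|},\qquad\frac{\rho(X(0),X(x))-\kappa^*(x)}{|x|}$$
tend to $0$ in probability.

**(b)** Almost surely, for every $x_0\in\Phi$ and $\varepsilon>0$,
$$|D(x_0,y)-\kappa(y)|+|m(x_0,y)-\kappa(y)|+|\rho(x_0,y)-\kappa^*(y)|\le\varepsilon|y|$$
for all but $o(R^2)$ of the nodes $y\in B(0,R)$. In the grid case this holds for all but finitely many nodes.

**(c)** Suppose that $\mathbf EF^\alpha<\infty$ for some $\alpha>5/\beta$. Then $\kappa$ is a norm. Let $\mathcal B=\{\kappa\le1\}$ and $S_n=\{y\in\Phi:D(x_0,y)\le n\}$. Almost surely, for every $x_0$ and $\varepsilon>0$,
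$$S_n\subset(1+\varepsilon)n\mathcal B\ \text{ for large }n,\qquad\#\big((\Phi\cap n\mathcal B)\setminus S_n\big)=o(n^2).$$

**(d)** If $\limsup_{t\to\infty}t^{5/\beta}\,\mathbf P(F>t)>0$, then $\kappa\equiv0$.

**(e)** In the Poisson case with Rayleigh fading and $W\ge w>0$, for each unit vector $\mathbf d$, almost surely $\limsup_{t\to\infty}D(X(0),X(t\mathbf d))/t=\infty$. The same holds for $m$.

Thus, under exactly the hypotheses of the negative result of [1], the limit $\kappa_{\mathbf d}$ exists in probability and lies in $(0,\infty)$. By (e), this convergence cannot be almost sure. Since $\kappa^*$ is finite, non-anticipating routing has a finite time constant with or without the grid.

Part (b) holds for all sources at once, so it transfers to the shifted grid by translation. There it shows that $\kappa_{\mathbf d}=\kappa(\mathbf d)$ is deterministic in *every* direction, contrary to a remark in the arXiv version of [1, §3.3]. By (c), it is positive for Rayleigh fading even when $W=0$.

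For the second theorem, let $\mathbf e=(1,0)$ and define
$$\phi(r)=-\log\mathbf Ee^{-Tr^\beta W},\qquad f(u)=\frac{|u|^\beta+T}{|u|^\beta+(1-p)T},\qquad\nu(du)=f(u)\,du,$$
$$I=\int_{\mathbb R^2}(f-1)\,du=\frac{2\pi^2\,p\,T^{2/\beta}}{\beta\sin(2\pi/\beta)\,(1-p)^{1-2/\beta}}.$$
A *cut* is a pair of closed sets $U\ni\mathbf e$ and $V\ni0$ with $\operatorname{dist}(U,V)\ge1$, whose *moat* $M=\mathbb R^2\setminus(U\cup V)$ is bounded. Let $J$ be the infimum of $\nu(M)$ over all cuts.

**Theorem 2.** Assume Rayleigh fading and $W\ge w>0$. Let $\Phi=\Pi\cup\{X,Y\}$, where $X,Y$ are fixed points with $|X-Y|=r$. As $r\to\infty$,
$$\log\mathbf E\,D(X,Y)=\phi(r)+\lambda(I-J)r^2+o(r^2),$$
and the same expansion holds for $\log\mathbf E\,\rho(X,Y)$. We always have $\pi\le J\le\nu(B(\mathbf e,1))$. If $3pT\le2(1+T)$, in particular if $p\le2/3$ or $T\le2$, then $J=\nu(B(\mathbf e,1))$.

For constant noise $w$ we have $\phi(r)=Twr^\beta$. The expected delay is therefore $\exp((Tw+o(1))r^\beta)$, whereas the previous lower bound was polynomial.

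Two questions are not settled here. Our routes use knowledge of all of $\Phi$, and we do not construct a distributed algorithm. We also do not decide positivity for the borderline fading laws covered by neither (c) nor (d).

**Credit for methods.** Moving the endpoints to a percolating cluster follows Cox and Durrett [5] and Cerf and Théret [6]. The second-moment argument in §3 adapts one of Kesten and Hammersley [7]. The renormalisation in §4 is a space–time version of Berger's [8]. The number 5 in (c) and (d) corresponds to the threshold $2d+1$ of Chatterjee and Dey [9].

## 2. Hubs

Let $Q_z=az+[-a/2,a/2)^2$ for $z\in\mathbb Z^2$. In the grid case take $a=s$. In the Poisson case choose $a$ with $e^{-\lambda a^2}\le1/16$. The law of $\Phi$ is invariant and ergodic under each nonzero shift in $a\mathbb Z^2$. Fix $w_0$ with $\mathbf P(W\le w_0)\ge1/2$.

**Lemma 3.** For each $\ell>0$, the variable
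$$\Gamma_z(\ell)=\max\{1/q(x,y):x\ne y\in\Phi\cap B(az,\ell)\}\qquad(\max\emptyset=0)$$
has finite moments of all orders.

*Proof.* Take $z=0$. Let $\Sigma_k=\sum_{u\in\Phi,\,|u|>k}|u|^{-\beta}$, and let $k_*$ be the least integer $k\ge2\ell$ with $\Sigma_k\le1$. The Poisson exponential formula, together with direct summation over the grid, gives $\mathbf Ee^{k^\beta\Sigma_k}\le e^{Ck^2}$. Hence $\mathbf P(k_*>k)\le e^{Ck^2-k^\beta}$ for $k\ge2\ell$.

Let $x\ne y$ be nodes in $B(0,\ell)$. If $|u|>k_*$, then $|u-y|\ge|u|/2$. By Markov's inequality, the interference at $y$ from outside $B(0,k_*)$ is at most $2^{\beta+1}\mathbf EF$ with conditional probability at least $1/2$. The link $x\to y$ is open if, in addition:

* $x$ is the only transmitter in $B(0,k_*)$;
* $W_y\le w_0$;
* $F_{xy}\ge T(2\ell)^\beta(w_0+2^{\beta+1}\mathbf EF)$.

These four events are conditionally independent. Therefore $\Gamma_0(\ell)\le C(1-p)^{-\#(\Phi\cap B(0,k_*))}$. Splitting according to $k_*$ and using Cauchy–Schwarz,
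$$\mathbf E\,\Gamma_0(\ell)^j\le C_j\sum_{k\ge1}e^{C_jk^2-(k-1)^\beta/2},$$
which is finite because $\beta>2$. ∎

Call a site $z$ *occupied* if $Q_z$ contains a node. For $j\ge2$, consider the rectangle $z+[-4j,4j]\times[j,2j]$ and its three quarter turns about $z$. Call $z$ *$j$-good* if each of them is crossed lengthwise by a nearest-neighbour path of occupied sites.

If $z$ is not $j$-good, one of the rectangles is crossed the short way by a path of empty sites, with diagonal steps allowed. Counting such paths gives
$$\mathbf P(z\text{ is not }j\text{-good})\le4(8j+1)\,8^j\,16^{-j-1}\le Ce^{-cj}.\tag{3}$$
Let $N_z$ be the least $N\ge2$ such that $z$ is $j$-good for all $j\ge N$. By (3), $N_z$ has an exponential tail.

The four crossings at level $j$ contain a circuit in $z+[-2j,2j]^2$ surrounding $z+(-j,j)^2$. They also meet the crossings at level $j+1$. So there is a unique infinite occupied cluster.

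Let $\hat z$ be the site of this cluster nearest to $z$ in the sup norm. The *hub* $h_z$ is the node of $Q_{\hat z}$ nearest to $a\hat z$. Ties are broken lexicographically. Note that $|\hat z-z|_\infty\le2N_z$.

If $|z'-z|_\infty=1$, then $\hat z$ and $\hat z'$ both lie within sup-distance $3N_z$ of $z$. Both are therefore connected to the circuit at level $4N_z$, and so to each other, inside $z+[-8N_z,8N_z]^2$. Choosing a node in each box of a connecting path gives
$$g_z:=\max_{|z'-z|_\infty=1}\rho(h_z,h_{z'})\le\sum_{|u-z|_\infty\le8N_z}\Gamma_u(2a).$$
By the inequalities of Minkowski and Hölder,
$$\|g_0\|_4\le\|\Gamma_0(2a)\|_8\sum_{u\in\mathbb Z^2}\mathbf P(8N_0\ge|u|_\infty)^{1/8}<\infty.\tag{4}$$

For an integer $H\ge2$, call a node $y\in Q_z$ *$H$-regular* if $N_z\le H$. By the ergodic theorem, the other nodes have density
$$a^{-2}\,\mathbf E[\#(\Phi\cap Q_0);\,N_0>H],\tag{5}$$
which tends to $0$ as $H\to\infty$. In the grid case every node is $2$-regular.

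**Lemma 4.** There is a constant $C$ such that, for each $H$, almost surely the following hold for all large integers $R$ and all $0\le n\le R^2$.

1. If $u,v\in\mathbb Z^2\cap B(0,R)$, then $\rho(h_u,h_v)$ and $D(h_u,h_v;n)$ are at most $C\sqrt{R|u-v|}+R^{3/4}$.
2. If $|z|\le R$ and $y\in Q_z$ is $H$-regular, then $\rho$ and $D(\cdot,\cdot\,;n)$ between $y$ and $h_z$, in either direction, are at most $R^{3/4}$.

*Proof.* By (4) and the ergodic theorem, $\sum_{|z|\le4R}g_z^4\le CR^2$ for large $R$. In particular $g_z\le C\sqrt R$ for these $z$.

We use the averaging argument behind Morrey's inequality. Let $\ell=|u-v|\ge1$, and choose $\xi$ uniformly in $B(u,\ell)$. Consider the sites whose centred unit squares meet $[u,\xi]\cup[\xi,v]$. They contain a self-avoiding lattice path from $u$ to $v$, with diagonal steps allowed. They lie in $B(0,4R)$ and within $3\ell$ of both $u$ and $v$.

The square at $z$ subtends an angle at most $C/(1+|z-u|)$ at $u$, and similarly at $v$. So it is met with probability at most $C/(1+|z-u|)+C/(1+|z-v|)$. By Hölder's inequality, the average over $\xi$ of the sum of $g_z$ over the squares met is at most
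$$C\,(R^2)^{1/4}\Big(\sum_{|z|\le3\ell}(1+|z|)^{-4/3}\Big)^{3/4}\le C\sqrt{R\ell}.$$
Hence some route from $h_u$ to $h_v$ has cost at most $C\sqrt{R\ell}$, with every hop costing at most $C\sqrt R$.

In part 2, both nodes lie in $B(az,4aH)$. By Lemma 3 and Borel–Cantelli, $\max_{|z|\le R}\Gamma_z(4aH)\le\sqrt R$ for large $R$. So the direct hop costs at most $\sqrt R$. This proves the bounds on $\rho$.

A geometric variable $G$ with mean $1/q$ satisfies $\mathbf Ee^{\theta G}\le(1-\theta/q)^{-1}\le e^{2\theta/q}$ for $0\le\theta\le q/2$. Take $\theta=c/\sqrt R$. Given $\Phi$, the time taken along any one of the above routes exceeds twice its cost plus $R^{3/4}/2$ with probability at most $e^{-cR^{1/4}}$. There are $O(R^6)$ choices of endpoints and starting time, so Borel–Cantelli gives the bounds on $D$. ∎

## 3. The time constant

**Proposition 5.** There are deterministic, nonnegative, Lipschitz, subadditive and positively homogeneous functions $\kappa\le\kappa^*$ with the following property. Almost surely, for every $x_0\in\Phi$ and every $H$, as $|y|\to\infty$ through $H$-regular nodes,
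$$D(x_0,y)=\kappa(y)+o(|y|),\qquad m(x_0,y)=\kappa(y)+o(|y|),\qquad\rho(x_0,y)=\kappa^*(y)+o(|y|).$$

*Proof.* **Step 1: conditional means.** Fix $z\in\mathbb Z^2\setminus\{0\}$. The array $m(h_{iz},h_{jz})$, $0\le i<j$, is nonnegative, subadditive and stationary under an ergodic shift. It is integrable by (4). Kingman's theorem [10] gives, almost surely,
$$\frac{m(h_0,h_{nz})}n\longrightarrow\kappa(az):=\lim_n\frac{\mathbf E\,m(h_0,h_{nz})}n.$$
On $a\mathbb Z^2$ this function is subadditive, homogeneous under positive integers, and at most $C|z|$. It therefore extends to a Lipschitz, subadditive, positively homogeneous function on $\mathbb R^2$. The same argument applied to $\rho$ defines $\kappa^*$.

**Step 2: actual delays along dyadic sequences.** Put
$$D_k=D(h_0,h_{2^kz}),\qquad D_k'=D(h_{2^kz},h_{2^{k+1}z};D_k),$$
and let $m_k,m_k'$ be their means given $\Phi$. The time along a route of cost $b$ has conditional second moment at most $2b^2$. So $\mathbf ED_k^2<\infty$ by (4).

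By (2), $D_{k+1}\le D_k+D_k'$. The two terms are independent given $\Phi$. By stationarity they have the same unconditional law, and so do $m_k$ and $m_k'$. Therefore
$$\mathbf ED_{k+1}^2\le2\mathbf ED_k^2+2\mathbf E[m_km_k']\le2\mathbf ED_k^2+2\mathbf Em_k^2=4\mathbf ED_k^2-2\mathbf E(D_k-m_k)^2.$$
Dividing by $4^{k+1}$ and summing gives $\sum_k4^{-k}\mathbf E(D_k-m_k)^2<\infty$. Hence $2^{-k}D_k\to\kappa(az)$ almost surely.

**Step 3: all regular targets.** Fix an integer $N\ge2$. For large $u\in\mathbb Z^2$, choose $k$ with $N2^k\le|u|<N2^{k+1}$. Then choose $z\in\mathbb Z^2$ with $|u-2^kz|\le2^k\le|u|/N$. Since $|z|\le2N+1$, only finitely many $z$ arise.

Apply Lemma 4(1) with $R=\lceil2|u|\rceil$. It shows that $D(h_0,h_u)$ and $D(h_0,h_{2^kz})$ are at most $R^2$, so both are permitted starting times in that lemma. Using (2) in both directions,
$$|D(h_0,h_u)-D(h_0,h_{2^kz})|\le C|u|/\sqrt N+R^{3/4}.$$
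By Step 2 and the Lipschitz property of $\kappa$,
$$\limsup_{|u|\to\infty}\frac{|D(h_0,h_u)-\kappa(au)|}{|u|}\le\frac C{\sqrt N}.$$
Let $N\to\infty$. By Lemma 4(2) and (2), we may then replace $h_u$ by any $H$-regular node of $Q_u$. The same argument applies to $m$ and $\rho$, with Step 1 in place of Step 2. This proves the proposition for the source $h_0$.

**Step 4: all sources.** For $m$ and $\rho$, changing the source changes the value by a bounded amount.

For $D$, stationarity in time gives $D(h_0,y;n)=\kappa(y)+o(|y|)$ along $H$-regular nodes, almost surely for every $n\in\mathbb Z$. Let $n_1=D(h_0,x_0)$ and $n_2=D(x_0,h_0)$, which are finite. The link $h_0\to x_0$ is also open in some slot $-n_3<0$. Then
$$D(h_0,y;-n_3)-n_3\le D(x_0,y)\le n_2+D(h_0,y;n_2),$$
which completes the proof. ∎

**Proof of Theorem 1(a) and (b).** Part (b) follows from Proposition 5 and (5).

For (a), the variables $|X(x)-x|$ are tight, uniformly in $x$. A union bound over the boxes near $x$ then shows that
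$$\sup_x\mathbf P(X(x)\text{ is not }H\text{-regular})\to0\qquad(H\to\infty).$$
So Proposition 5 gives the three limits in (a).

By (a), $\kappa$ and $\kappa^*$ inherit the symmetries of the law of $\Phi$. They are thus even, hence seminorms, and they are rotation invariant in the Poisson case. ∎

## 4. A speed limit and the shape theorem

In this section we assume $\mathbf EF^\alpha<\infty$, with $\eta:=\alpha\beta-5>0$.

**Lemma 6.** There is $v_0<\infty$, and for each $v>0$ there is $H=H(v)$, such that almost surely the following hold for every $\varepsilon>0$ and all large $R$.

1. No open link longer than $\varepsilon R$ starts in $B(0,R)$ during the time interval $[0,R]$.
2. Every path lying in $B(0,R)$ during a subinterval of $[0,R]$ of length $t$ has displacement at most $v_0t+\varepsilon R$.
3. If such a path visits no $H$-regular node, its displacement is at most $vt+\varepsilon R$.

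*Proof.* **Long links.** Call $x\to y$ *possible* in a slot if (1) holds with the noise deleted and the sum restricted to $u\in B(y,|x-y|)$. Every open link is possible.

Fix nodes $x,y$ at distance $d\ge1$, inserted into $\Pi$ as in the Mecke formula if they are not grid nodes. Let $\zeta$ be the distance from $y$ to the nearest other Poisson node $u\ne x$ with $e_u=1$ and $F_{uy}\ge1$. Then $\mathbf P(\zeta>t)=e^{-ct^2}$.

If the link is possible, then either $\zeta>d$ or $F_{xy}\ge T(d/\zeta)^\beta$. By Markov's inequality, this has probability at most
$$e^{-cd^2}+T^{-\alpha}d^{-\alpha\beta}\,\mathbf EF^\alpha\,\mathbf E\zeta^{\alpha\beta}\le Cd^{-5-\eta}.$$
Summing over pairs, we get for $R,r\ge1$ and any given slot
$$\mathbf P\big(\text{a possible link longer than }r\text{ starts in }B(0,R)\big)\le CR^2r^{-3-\eta}.\tag{6}$$

**Scales.** Let $L_0=H^2$, where $H$ is a large integer to be chosen. Define
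$$K_k=2^{k+5},\qquad L_{k+1}=K_kL_k,\qquad t_{k+1}=(K_k-12)t_k.$$
Since $\sum_k12/K_k=3/4$, we have $t_0/(4L_0)\le t_k/L_k\le t_0/L_0$.

We run the argument twice.

* For part 2, let $t_0=1$ and call every node *$k$-admissible*.
* For part 3, let $t_0=\lceil4L_0/v\rceil$. Call a node of $Q_z$ *$k$-admissible* if $z$ fails to be $j$-good for some $j$ with $H\le j<\sqrt{L_k}$.

In both runs $t_k\le CL_k$. Until $H$ is fixed, constants may depend on $v$ but not on $H$.

Let $E_k(u,n)$ be the event that there is a path of *possible* links such that:

* all its links have length at most $L_k$, and all its nodes are $k$-admissible;
* it starts in $B(u,L_k)$ at a time in $[n,n+t_k)$;
* its duration is at most $t_k$, and its displacement exceeds $L_k$.

We may stop the path when its displacement first exceeds $L_k$, and it then lies in $B(u,3L_k)$. For large $H$, the event therefore depends only on the nodes in $B(u,4L_k)$ and the marks indexed by them.

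Put $b_k=\sup_u\mathbf P(E_k(u,0))$. In both runs $b_0=0$: in the first a single step is too short, and in the second no node is $0$-admissible.

Let $\Delta_k(u)$ be the event that at least one of the following occurs:

* a possible link longer than $L_k/K_k$ starts in $B(u,3L_{k+2})$ during $[0,L_{k+2}+2t_{k+1}]$;
* some $Q_z$ meets $B(u,3L_{k+2})$, and $z$ fails to be $j$-good for some $j\ge\sqrt{L_k}$.

Since $L_{k+2}=2K_k^2L_k$, the bounds (3) and (6) give
$$\mathbf P(\Delta_k(u))\le CK_k^{9+\eta}L_k^{-\eta}.$$

**Recursion.** Suppose that $E_{k+1}(u,0)$ occurs and $\Delta_k(u)$ does not. Write $L=L_k$, $K=K_k$ and $\delta=L/K$. The stopped path witnessing $E_{k+1}(u,0)$ has steps of length at most $\delta$, and all its nodes are $k$-admissible.

For $0\le i\le K-1$, let $\xi_i$ be its first node at distance at least $i(L+\delta)$ from its start. These nodes exist because $(K-1)(L+\delta)<KL$. Each overshoots by less than $\delta$, so $|\xi_j-\xi_i|>(j-i)L$ for $j>i$.

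The nodes $\xi_i$ delimit $K-1$ pieces, of total duration at most $(K-12)t_k$. So at least 12 pieces have duration at most $t_k$, and two of these start more than $11L$ apart.

Hence two events $E_k(u',n')$ and $E_k(u'',n'')$ occur, with
$$u',u''\in L\mathbb Z^2\cap B(u,4KL),\qquad|u'-u''|>8L,\qquad n',n''\in t_k\mathbb Z\cap[0,2t_{k+1}).$$
Any two such events depend on disjoint discs and are independent. There are at most $CK^6$ pairs, so
$$b_{k+1}\le CK_k^6b_k^2+CK_k^{9+\eta}L_k^{-\eta}.$$
Since $L_k\ge L_02^{k^2/2}$, we can fix $H$ so large that $2CK_k^{9+3\eta/2}\le L_k^{\eta/2}$ for all $k$. By induction, $b_k\le L_k^{-\eta/2}$ for all $k$.

**Conclusion.** Consider the $O(K_k^6)$ events $E_k(u,n)$ with $u\in L_k\mathbb Z^2\cap B(0,2L_{k+2})$ and $n\in t_k\mathbb Z\cap[0,L_{k+2}]$. By Borel–Cantelli, almost surely for all large $k$ none of them occurs, and neither does $\Delta_k(0)$.

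Given a large $R$, choose $k$ with $L_{k+1}\le R<L_{k+2}$. Then $L_k\le R/K_k\le\varepsilon R$, which gives part 1. In the second run, every node of $B(0,R)$ that is not $H$-regular is $k$-admissible, because $\Delta_k(0)$ fails.

Cut a path as in part 2 or 3 into at most $1+t/t_k$ pieces of duration at most $t_k$. Each piece has displacement at most $L_k$. The total displacement is therefore at most $\varepsilon R+(4L_0/t_0)t$. This proves part 2, with $v_0=4L_0$ from the first run, and part 3. ∎

**Proof of Theorem 1(c).** Apply parts 1 and 2 of Lemma 6 with $R=(2v_0+2)n$ and $\varepsilon=1/8$. Suppose a path from $x_0$, started at time 0, first leaves $B(0,R)$ by time $n$. Its exit point has norm at most $|x_0|+v_0n+R/4$, which is less than $R$ for large $n$. This is a contradiction. Thus, for large $n$,
$$\text{all paths from }x_0\text{ stay in }B\big(0,(2v_0+2)n\big)\text{ up to time }n.\tag{7}$$
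Together with (a), this gives $\kappa(x)\ge|x|/(2v_0+2)$. So $\kappa$ is a norm.

Let $\bar\kappa=\max_{|x|=1}\kappa(x)$ and $H=H(1/\bar\kappa)$. We claim that
$$D(x_0,y)\ge\kappa(y)-o(|y|)\quad\text{as }|y|\to\infty\text{ through all nodes}.\tag{8}$$
We may assume $D(x_0,y)\le\kappa(y)$. By (7), an optimal path then lies in $B(0,R)$ and within the time interval $[0,R]$, where $R=C|y|$.

Let $n_1$ be the last time at which this path is at $x_0$ or at an $H$-regular node, and call that node $x$. Proposition 5 gives $n_1\ge\kappa(x)-o(R)$, uniformly in $x$. The rest of the path, if any, consists of one link followed by a path with no $H$-regular node. Parts 1 and 3 of Lemma 6 give
$$D(x_0,y)-n_1\ge\bar\kappa|y-x|-o(R)\ge\kappa(y-x)-o(R).$$
Adding the two bounds proves (8).

The inclusion in (c) follows from (8). The counting statement follows from (b), since $n\mathcal B\setminus(1-\varepsilon)n\mathcal B$ contains at most $C\varepsilon n^2$ nodes for large $n$. ∎

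## 5. Sharpness

**Proof of Theorem 1(d).** Call a node $y$ *quiet* if it is $H$-regular and $\sum_{u\ne y}|u-y|^{-\beta}\le H$. Fix $H$ so that quiet nodes have positive density. Let $\bar\kappa=\max_{|x|=1}\kappa(x)$, let $\mathbf d$ be a coordinate unit vector, and let $0<\varepsilon<1/4$.

For $R\in a\mathbb N$, let $U_R$ and $V_R$ be the sets of quiet nodes in $B(0,\varepsilon R)$ and $B(R\mathbf d,\varepsilon R)$. With probability tending to 1, both contain at least $c\varepsilon^2R^2$ nodes. We work on this event.

Put $C_1=2^\beta T(w_0+2H\,\mathbf EF)$. By hypothesis, $\mathbf P(F>C_1R^\beta)\ge cR^{-5}$ along an unbounded sequence of $R\in a\mathbb N$. We restrict to this sequence.

Condition on $\Phi$ and on the variables $e_u$ in one slot. Suppose that $x\in U_R$ transmits and $y\in V_R$ does not. With probability at least $1/4$, the noise plus interference for this link is at most $w_0+2H\,\mathbf EF$. So $x\to y$ is open with probability at least $cR^{-5}$.

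At most $1+1/T$ links into $y$ are open, because each carries at least a fraction $T/(1+T)$ of the total received power (as observed in [1]). Hence $y$ receives from $U_R$ with probability at least
$$cR^{-5}\,\#\{x\in U_R:e_x=1\}.$$
These events are conditionally independent for different $y$.

Averaging over the $e_u$, we find that, given $\Phi$, each slot contains an open link from $U_R$ to $V_R$ with probability at least $c_\varepsilon/R$. So, with probability bounded away from zero, such a link opens during $[(\bar\kappa+1)\varepsilon R,(\bar\kappa+2)\varepsilon R]$.

By Proposition 5, with probability tending to 1, all of $U_R$ is reached from $X(0)$ by time $(\bar\kappa+1)\varepsilon R$, while no node of $V_R$ is reached before time $R\kappa(\mathbf d)-(\bar\kappa+1)\varepsilon R$. It follows that $\kappa(\mathbf d)\le(2\bar\kappa+3)\varepsilon$. Letting $\varepsilon\downarrow0$, we see that the seminorm $\kappa$ vanishes on both coordinate vectors, and hence everywhere. ∎

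For Rayleigh fading, integrating out the marks in (1) gives the standard formula
$$q(x,y)=p(1-p)\,e^{-\phi(|x-y|)}\prod_{u\in\Phi\setminus\{x,y\}}f\Big(\frac{u-y}{|x-y|}\Big)^{-1}.\tag{9}$$
The function $f$ is radially decreasing, and $1<f\le1/(1-p)$. If $W\ge w$, then
$$\phi(r')-\phi(r)\ge Tw\,(r'^\beta-r^\beta)\qquad(r'\ge r\ge0).\tag{10}$$

**Proof of Theorem 1(e).** Define $r_k$ by $\lambda\pi r_k^2=\log k$. For large $k$, the discs $B(k^2\mathbf d,r_k)$ are disjoint. With probability $\lambda\pi/k$, the $k$th disc contains exactly one node $y_k$ and this node is within distance 1 of the centre. By independence, this happens for infinitely many $k$.

For such $k$ we have $y_k=X(k^2\mathbf d)$. If $x$ is the $j$th nearest other node to $y_k$, then (9) and (10) give
$$q(x,y_k)\le e^{-Tw(r_k-1)^\beta}f(\mathbf e)^{-(j-1)}.$$
Since $\beta>2$, we get $\sum_xq(x,y_k)\le k^{-5}$ for large such $k$. Hence $\mathbf P(D(X(0),y_k)\le k^3\mid\Phi)\le k^{-2}$. This gives $m(X(0),y_k)\ge k^3/2$. By Borel–Cantelli, also $D(X(0),y_k)>k^3$ for all large such $k$. ∎

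## 6. Proof of Theorem 2

Take $Y=0$ and $X=r\mathbf e$. By (9) and the Poisson exponential formula,
$$Z_r:=\mathbf E\frac1{q(X,Y)}=\frac{e^{\phi(r)+\lambda Ir^2}}{p(1-p)}.$$
Let $\mathbf Q$ be the law with density $1/(Z_r\,q(X,Y))$ with respect to $\mathbf P$. Computing its Laplace functional shows that, under $\mathbf Q$, the process $\Pi$ is Poisson with intensity $\lambda f(u/r)\,du$. In particular, for bounded Borel sets $M$,
$$\mathbf Q(\Pi\cap rM=\emptyset)=e^{-\lambda r^2\nu(M)}.\tag{11}$$

Since $\mathbf ED\le\mathbf E\rho$, it suffices to prove
$$\mathbf ED(X,Y)\ge Z_re^{-\lambda Jr^2-o(r^2)}\qquad\text{and}\qquad\mathbf E\rho(X,Y)\le Z_re^{-\lambda Jr^2+o(r^2)}.$$
In any cut, one of $U,V$ is bounded, because the exterior of a large disc is connected and is covered by these two disjoint closed sets.

### 6.1 Lower bound

Fix a cut $(U,V)$ with moat $M$, and fix $\varepsilon>0$. Define the bounded set
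$$M_\varepsilon=M\cup\{u\in U:\operatorname{dist}(u,V)<1+\varepsilon\}\cup\{u\in V:\operatorname{dist}(u,U)<1+\varepsilon\}.$$
The set of points at distance exactly 1 from a closed set is Lebesgue-null. Indeed, each of its points lies on the boundary of an open unit disc disjoint from it, so it has no density points. Hence $\nu(M_\varepsilon)\to\nu(M)$ as $\varepsilon\downarrow0$.

Let $\mathcal G=\{\Pi\cap rM_\varepsilon=\emptyset\}$ and $r'=(1+\varepsilon)r$. On $\mathcal G$, every node lies in $rU$ or $rV$. Moreover, every pair of nodes $(x,y)\in rU\times rV$ other than $(X,Y)$ satisfies $|x-y|\ge r'$.

Let $S$ be the sum of $q(x,y)$ over these other pairs. A path from $X$ to $Y$ must use a link from $rU$ to $rV$. So, on $\mathcal G$,
$$m(X,Y)\ge\frac1{q(X,Y)+S}.$$

Under $\mathbf Q(\cdot\mid\mathcal G)$, the process $\Pi$ is Poisson with intensity at most $\lambda/(1-p)$. By (9) and (10), each term of $S$ is at most $e^{-\phi(r')}e^{-Tw(|x-y|^\beta-r'^\beta)}$. Since one of $U,V$ is bounded, the Mecke formula and the exponential formula give, for $r\ge1$,
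$$\mathbf E_{\mathbf Q}[S\mid\mathcal G]\le Cr^2e^{-\phi(r')},\qquad\mathbf E_{\mathbf Q}[1/q(X,Y)\mid\mathcal G]\le Ce^{\phi(r)+Cr^2}.$$
By the inequalities of Markov and Cauchy–Schwarz,
$$\mathbf Q\big(S>q(X,Y)\mid\mathcal G\big)\le\mathbf E_{\mathbf Q}\Big[\sqrt{S/q(X,Y)}\,\Big|\,\mathcal G\Big]\le Cr\,e^{Cr^2-(\phi(r')-\phi(r))/2}.$$
This tends to 0, by (10) and $\beta>2$. Therefore
$$\mathbf ED(X,Y)\ge\tfrac12Z_r\,\mathbf Q\big(\mathcal G\cap\{S\le q(X,Y)\}\big)=\big(\tfrac12-o(1)\big)Z_r\,e^{-\lambda r^2\nu(M_\varepsilon)}.$$
Letting $\varepsilon\downarrow0$ and optimising over cuts proves the lower bound.

### 6.2 Upper bound

Fix an integer $N>4J/\pi$, and let $\Lambda=B(0,2N+2)$. For $0<\sigma<1$, let $J(\sigma)$ be the infimum of $\nu(\Lambda\setminus(U\cup V))$ over compact $U,V\subset\Lambda$ with $\mathbf e\in U$, $0\in V$ and $\operatorname{dist}(U,V)\ge\sigma$.

**Lemma 7.** $\liminf_{\sigma\uparrow1}J(\sigma)\ge J$.

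*Proof.* Suppose not. Take near-minimisers along a sequence $\sigma\uparrow1$, and pass to a subsequence converging in the Hausdorff metric. The limits are compact sets $U\ni\mathbf e$ and $V\ni0$ with $\operatorname{dist}(U,V)\ge1$. Every point of $M=\Lambda\setminus(U\cup V)$ eventually lies outside the approximating sets. So Fatou's lemma gives $\nu(M)<J$.

Consider the annuli $\{2j\le|u|\le2j+1\}$ for $1\le j\le N$. If one of them meets both $U$ and $V$, then by connectedness it contains a point at distance exactly $1/2$ from $U$. The open disc of radius $1/2$ about that point lies in $M$. Such discs are disjoint for different $j$, and each has $\nu$-measure at least $\pi/4$.

By the choice of $N$, some annulus therefore misses one of the two sets. Say the $j$th annulus misses $U$; the other case is symmetric. Then
$$\big(U\cap B(0,2j),\ V\cup\{|u|\ge2j+1\}\big)$$
is a cut whose moat is contained in $M$. This contradicts $\nu(M)<J$. ∎

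Fix $2/3<\sigma<1$. Call a node *reachable* if some route in $r\Lambda$, with all hops of length at most $\sigma r$, leads to it from $X$. Let $\mathcal A$ be the event that $Y$ is not reachable.

Off $\mathcal A$, the cost $\rho(X,Y)$ is at most the sum of $1/q(x,y)$ over pairs of distinct nodes in $r\Lambda$ with $|x-y|\le\sigma r$. As interferers, $X$ and $Y$ multiply each term by at most $(1-p)^{-2}$. So (9) and the Mecke formula give
$$\mathbf E[\rho(X,Y);\mathcal A^c]\le Cr^4e^{\phi(\sigma r)+\lambda Ir^2}.$$
By (10), this is $o(Z_re^{-\lambda Jr^2})$.

On $\mathcal A$ we use the direct hop, which gives $\mathbf E[\rho(X,Y);\mathcal A]\le Z_r\mathbf Q(\mathcal A)$.

To bound $\mathbf Q(\mathcal A)$, partition $\Lambda$ into finitely many Borel cells of diameter at most $1-\sigma$. Let $U$ be the closure of the union of the cells containing $x/r$ for some reachable node $x$. Define $V$ in the same way from the unreachable nodes of $r\Lambda$.

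On $\mathcal A$ we have $\mathbf e\in U$, $0\in V$ and $\operatorname{dist}(U,V)\ge3\sigma-2$. Also, $r(\Lambda\setminus(U\cup V))$ contains no node. The number of possible pairs $(U,V)$ is bounded independently of $r$, so (11) yields
$$\mathbf Q(\mathcal A)\le C_\sigma\,e^{-\lambda r^2J(3\sigma-2)}.$$
Letting $\sigma\uparrow1$ and applying Lemma 7 proves the upper bound.

### 6.3 The value of $J$

Let $O_0$ and $O_1$ be the open unit discs about $0$ and $\mathbf e$, and write $|\cdot|$ for the area of a set. The cut $(\{\mathbf e\},\mathbb R^2\setminus O_1)$ shows that $J\le\nu(O_1)$.

Take any cut, and let $K$ be the bounded one of $U,V$. The moat contains $(K+O_0)\setminus K$. The Brunn–Minkowski inequality $|K+O_0|^{1/2}\ge|K|^{1/2}+\pi^{1/2}$ gives
$$|M|\ge\pi+2\sqrt{\pi|K|}.\tag{12}$$
In particular $J\ge\pi$.

Now suppose that $3pT\le2(1+T)$, which is equivalent to $f_1:=f(\mathbf e)\le3$. We have $f\ge f_1$ on $O_0$, and $1\le f\le f_1$ outside $O_0$. Also $U\cap O_0=V\cap O_1=\emptyset$.

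*Case 1: $U$ is bounded.* Put $b=|U\cap O_1|\le\pi$. By (12), $|M|\ge\pi+2b$. Since $M\cap O_1=O_1\setminus U$ has area $\pi-b$, we get $|M\setminus O_1|\ge3b$. Thus
$$\nu(M)\ge\nu(O_1)-f_1b+3b\ge\nu(O_1).$$

*Case 2: $V$ is bounded.* Put $b=|V\cap O_0|$. As in Case 1, $|M\setminus O_0|\ge3b$. The moat contains $O_0\cap O_1$, and all of $O_0\setminus O_1$ except for area $b$. Thus
$$\nu(M)\ge\nu(O_0\cap O_1)+f_1\big(|O_0\setminus O_1|-b\big)+3b\ge\nu(O_0\cap O_1)+f_1|O_1\setminus O_0|\ge\nu(O_1).$$

Hence $J=\nu(O_1)=\nu(B(\mathbf e,1))$. This completes the proof of Theorem 2. ∎
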